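\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bp}{\boldsymbol\varphi}
\newcommand{\br}{\boldsymbol r}
\newcommand{\se}{\mathsf e}
\newcommand{\sh}{\mathsf h}
\newcommand{\sL}{\mathsf L}
\newcommand{\Nl}{\mathsf N_\lambda}
\newcommand{\Nm}{\mathsf N_\mu}
\newcommand{\e}{\varepsilon}

\title{Correlations of spectra beyond Anosov representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
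We prove correlation asymptotics for the Jordan and Cartan spectra, with holonomies, of a Zariski dense tuple of representations in which only one member has to be Anosov, of any type. The others may be neither discrete nor faithful. When one rank one representation is left arbitrary, we determine the directions in which the asymptotics hold, up to a null set, and for a pair of rank one representations up to a single ray. In particular, they can fail in interior directions. The proof uses a renewal structure on the group in place of local mixing.
\end{abstract}

\maketitle

\section{Introduction}

The correlation theorem of Chow and Oh \cite{CO24} requires every representation involved to be Anosov for a minimal parabolic subgroup. The purpose of this paper is to find out what happens when that requirement is dropped.

Consider first a closed surface. For two distinct hyperbolic structures, the number of closed geodesics with lengths in $[T,T+\e_1]$ and $[rT,rT+\e_2]$ is asymptotic to a multiple of $e^{\delta T}T^{-3/2}$, whenever $r$ is interior to the range of length ratios \cite{SS,CO23}. Now replace the second structure by a representation into $\mathrm{PSL}_2\R$ or $\mathrm{PSL}_2\mathbb C$ with dense image. It has no continuous limit map, so the usual H\"older cocycles on the boundary are not available. We show that the asymptotic survives above a sharp threshold.

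Throughout, $\Sigma$ is a finitely generated torsion-free group.

\subsection*{Length spectra of a pair of representations}
Let $\rho_1,\rho_2$ be representations of $\Sigma$ into rank one groups, with $(\rho_1,\rho_2)(\Sigma)$ Zariski dense in the product. Assume that $\rho_1$ is faithful and convex cocompact. Nothing more is assumed of $\rho_2$. Write $\ell_i(\ga)$ for the translation length of $\rho_i(\ga)$ and $\mu_i(\ga)$ for its displacement of a base point. For $B=[0,\e_1]\times[0,\e_2]$ with $\e_i>0$, put
\begin{align*}
\Nl(T)&=\#\{[\ga]:(\ell_1(\ga),\ell_2(\ga))\in(T,rT)+B\},\\
\Nm(T)&=\#\{\ga:(\mu_1(\ga),\mu_2(\ga))\in(T,rT)+B\}.
\end{align*}
Let $[r_-,r_+]$ be the closure of the set of ratios $\ell_2/\ell_1$. Let $\delta(r)$ be the value at $(1,r)$ of the growth indicator of $(\rho_1,\rho_2)(\Sigma)$. It is a concave function on $[r_-,r_+]$. If $r_->0$, set $r_0=r_-$. Otherwise let $[0,r_0]$ be the largest such interval on which $\delta$ is affine.

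\begin{theorem}[The threshold]\label{pair}
The function $\delta$ has a unique maximum point $\bar r$, and $r_0<\bar r<r_+$.
\begin{enumerate}
\item If $r_0<r<r_+$, then for some $\mathsf c,\mathsf c'>0$,
\[\Nl(T)\sim\mathsf c\,\frac{e^{\delta(r)T}}{T^{3/2}},\qquad
\Nm(T)\sim\mathsf c'\mathsf c\,\frac{e^{\delta(r)T}}{T^{1/2}}.\]
\item If $r_-<r<r_0$, then $\log\Nl(T)\sim\log\Nm(T)\sim\delta(r)T$, but
\[\int_1^\infty\bigl(T\Nl(T)+\Nm(T)\bigr)e^{-\delta(r)T}\,dT<\infty.\]
Hence neither formula in (1) holds, with any exponent.
\item There are pairs with $r_0>r_-$.
\end{enumerate}
\end{theorem}

\subsection*{Multiple correlations of Jordan and Cartan spectra}
Let $G$ be a connected semisimple real algebraic group, with Weyl chamber $\fa^+\subset\fa$, simple roots $\Pi$, Cartan projection $\mu$ and Jordan projection $\lambda$. Let $\theta\subset\Pi$ be nonempty and invariant under the opposition involution. A representation $\rho:\Sigma\to G$ is \emph{$\theta$-Anosov} if $\alpha(\mu(\rho(\ga)))\ge C^{-1}|\ga|-C$ for all $\alpha\in\theta$ and $\ga\in\Sigma$. A tuple $(\rho_1,\dots,\rho_d)$, viewed as a representation into $\prod G_i$, is Anosov for some $\theta$ as soon as one $\rho_i$ is.

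Let $\Ga=\rho(\Sigma)$ be Zariski dense and $\theta$-Anosov, with limit cone $\cL$, growth indicator $\psi_\Ga$ and holonomy group $M_\Ga$. Let $\bp:\fa\to\R^d$ be any linear surjection with $\ker\bp\cap\cL=\{0\}$. For $\br\in\bp(\cL)$ and $B=\prod_{i=1}^d[0,\e_i]$ with $\e_i>0$, set
\begin{gather*}
\delta(\br)=\max\{\psi_\Ga(\mathsf v):\mathsf v\in\cL,\ \bp(\mathsf v)=\br\},\\
\Nl(T)=\#\{[\ga]:\bp(\lambda(\ga))\in T\br+B\},\quad
\Nm(T)=\#\{\ga:\bp(\mu(\ga))\in T\br+B\}.
\end{gather*}
We say that \emph{the correlation asymptotics hold at $\br$} if for every $B$,
\begin{equation}\label{asym}
\Nl(T)\sim\mathsf c\,\frac{e^{\delta(\br)T}}{T^{(d+1)/2}},\qquad
\Nm(T)\sim\mathsf c'\mathsf c\,\frac{e^{\delta(\br)T}}{T^{(d-1)/2}},
\end{equation}
with $\mathsf c,\mathsf c'>0$ and $\mathsf c'$ independent of $B$, and if the holonomies equidistribute. The latter means that, for each conjugation invariant $\Omega\subset M_\Ga$ with null boundary, the proportion of the classes in $\Nl(T)$ that are loxodromic with holonomy in $\Omega$ tends to $\operatorname{Vol}_{M_\Ga}(\Omega)$.

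Since $\delta$ is concave and homogeneous, at each interior $\br$ there is a \emph{supporting form}: a linear $\phi\ge\delta$ with $\phi(\br)=\delta(\br)$. Call a root $\beta\notin\theta$ \emph{isolated} if it is orthogonal to all other roots in $\Pi-\theta$.

\begin{theorem}[Multiple correlations for any Anosov type]\label{main}
Let $\br\in\operatorname{int}\bp(\cL)$. Then $\log\Nm(T)\sim\delta(\br)T$. Let $\phi$ be a supporting form at $\br$, put $\psi=\phi\circ\bp$, and assume one of the following.
\begin{itemize}
\item[(i)] $\langle\psi,\alpha\rangle\le0$ for all $\alpha\in\Pi-\theta$.
\item[(ii)] Exactly one $\beta\in\Pi-\theta$ has $\langle\psi,\beta\rangle>0$, and it is isolated. Moreover $\psi>\psi_\Ga$ on $\cL\cap\ker\alpha-\{0\}$ for each $\alpha\in\Pi-\theta$ with $\langle\psi,\alpha\rangle\ne0$.
\end{itemize}
Then $\delta$ is analytic near $\br$, and the correlation asymptotics hold at all vectors near $\br$.
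\end{theorem}

For $\theta=\Pi$, condition (i) is empty and we recover the asymptotics of \cite[Theorems 1.5 and 6.1]{CO24}.

For a tuple we take $\bp=(\varphi_1,\dots,\varphi_d)$ with $\varphi_i\in\fa_i^*$. Call $(\rho_i,\varphi_i)$ an \emph{Anosov length} if $\rho_i$ is $\theta_i$-Anosov and $\varphi_i$ is a combination of the fundamental weights of $\theta_i$ that is positive on the limit cone minus $0$. Suppose that $(\rho_1,\varphi_1)$ is an Anosov length, that $\rho_2,\dots,\rho_d$ are arbitrary subject to joint Zariski density, and that $\varphi_2,\dots,\varphi_d$ are nonzero and dominant. Then (i) holds whenever the last $d-1$ coefficients of $\phi$ are nonpositive. This includes the direction of a typical conjugacy class ordered by $\varphi_1$. Condition (ii) reaches the other side of that direction, and it is essentially sharp.

\begin{theorem}[One arbitrary representation]\label{one}
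Let $d\ge2$ and let $(\rho_1,\dots,\rho_d)$ be Zariski dense. Suppose that $(\rho_i,\varphi_i)$ is an Anosov length for $i<d$, that $G_d$ has rank one, and that $\varphi_d$ is translation length. Call $\br\in\operatorname{int}\bp(\cL)$ \emph{flat} if $\delta$ is affine on a segment from $\br$ to a nonzero vector with last coordinate $0$.
\begin{enumerate}
\item The correlation asymptotics hold at every $\br$ that is not flat.
\item At almost every flat $\br$, neither formula in \eqref{asym} holds, for any box and any exponent.
\end{enumerate}
\end{theorem}

\begin{remark}
Some cases remain open. We do not decide the value $r=r_0$ in Theorem \ref{pair}, or the null set in Theorem \ref{one}. If two roots outside $\theta$ pair positively with $\psi$, or one that is not isolated, then away from the neighborhoods in Theorem \ref{main} we obtain only the exponential rate.
\end{remark}

\subsection*{Comparison with earlier work}
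The closest results are \cite{CO23,CO24}; see also \cite{DM}. Edwards, Lee and Oh \cite{ELO} prove local limit theorems for the partial Cartan projection of $\theta$-Anosov groups, using local mixing as in \cite{Sam}. Kim, Oh and Pan \cite{KOP} prove local mixing for cusped positive representations. Strict concavity of the partial growth indicator of relatively Anosov groups is proved in \cite{KOZ,RW}. All these works use only the coordinates of $\mu$ in which the group has a gap. Here $\bp$ may involve the other coordinates, and Theorem \ref{pair}(3) shows that strict concavity can then fail.

Case (i) is the analogue of tilting a random matrix product by a positive power of its norm, as in \cite{GL}. Case (ii) corresponds to a negative power, which need not be small. The weights are then not submultiplicative.

\subsection*{Outline of the proof of Theorem \ref{main}}
We give $\ga$ the weight $e^{-\psi(\mu(\ga))}$ and write it in a normal form. A cut is a place in this word from which all singular value gaps grow linearly in both directions. The pieces between cuts concatenate freely, and $\mu$ is almost additive over them. The main estimate is that words without cuts have exponentially small weight. In case (ii) it rests on the fact that a path which strays from a geodesic in a rank one space makes little progress, so that the corresponding subword lies near a wall. A renewal theorem then gives both counts.

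This scheme is modeled on Ornstein--Zernike theory \cite{CIV} and Kesten's pattern theorem \cite{Kes}. Cuts are related to Gou\"ezel's pivotal times \cite{Gou} and to the criterion for domination of Bochi and Gourmelon \cite{BG}. The condition on the walls plays the role of the gap at infinity in \cite{ST}.

\subsection*{Organization}
\begin{itemize}
\item Section \ref{s2} collects preliminaries, and Section \ref{s3} builds the normal form.
\item Section \ref{s4} proves the estimate on words without cuts.
\item Section \ref{s5} derives the asymptotics from it.
\item Section \ref{s6} completes the proof of Theorem \ref{main}.
\item Section \ref{s7} proves Theorems \ref{pair} and \ref{one}.
\end{itemize}

\section{Preliminaries on Anosov subgroups}\label{s2}

We use the standard notation $K,A,M,N$, and write $\check N$ for the unipotent group opposite to $N$. For $\alpha\in\Pi$, let $V_\alpha$ be a proximal irreducible representation whose highest weight $\chi_\alpha$ is a multiple of the fundamental weight of $\alpha$. Give it a Euclidean norm for which $K$ is orthogonal and $A$ is symmetric. Let $\se$ be a unit highest weight vector and $\se^*=\langle\cdot,\se\rangle$. In $V_\alpha$ we have $\log\|g\|=\chi_\alpha(\mu(g))$ and $\alpha(\mu(g))=\log(\|g\|^2/\|\wedge^2g\|)$. Hence
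\begin{equation}\label{gap}
\alpha(\mu(g_1\cdots g_k))\ge\sum\alpha(\mu(g_i))-2\log\frac{\prod\|g_i\|}{\|g_1\cdots g_k\|}.
\end{equation}
Let $U(g)$ be the longest axis of the image of the unit ball. For $s$ in a bounded set,
\begin{equation}\label{ang}
\|gh\|\ge\|g\|\|h\|\,|\cos\angle(U(g^t),U(h))|,\qquad
\angle(U(g),U(gs))=O(e^{-\alpha(\mu(g))});
\end{equation}
see \cite[Appendix A]{BPS}. The coefficient of $\chi_\alpha$ in a form $\psi$ has the sign of $\langle\psi,\alpha\rangle$.

The group $\Ga$ is word hyperbolic and $\|\mu(\ga)\|\asymp|\ga|$ for large $\ga$. For $\alpha\in\theta$, the function $\chi_\alpha\circ\mu$ is additive along quasi-geodesics up to a bounded error \cite{BPS}.

\begin{lemma}\label{Y}
Let $\beta$ be isolated. There is a rank one symmetric space $Y$ such that each uniform quasi-geodesic $(\ga_j)$ in $\Ga$ determines points $y_j\in Y$ with
\[d_Y(y_i,y_j)=\beta(\mu(\ga_i^{-1}\ga_j))+O(1)\qquad(i<j).\]
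If $\ga$ translates $(\ga_j)$, then $(y_j)$ is translated by an isometry of translation length $\beta(\lambda(\ga))$.
\end{lemma}

\begin{proof}
If $\beta$ is the root of a rank one factor of $G$, use the orbit map. In general, place the quasi-geodesic near a bi-infinite one. The limit flags of its ends are in general position, so their stabilizer is $gL_\theta g^{-1}$, with $L_\theta$ the standard Levi subgroup. By cocompactness, $\ga_j$ lies within bounded distance of some $gl_j$ with $l_j\in L_\theta$, which we choose equivariantly in the periodic case. By the contraction property \cite[\S3.3]{GW}, the roots in $\theta$ are bounded below on the $L_\theta$-Cartan projection of $l_i^{-1}l_j$. That projection is therefore $\mu(\ga_i^{-1}\ga_j)+O(1)$. Since $\beta$ is isolated, it is the simple root of a rank one factor of $L_\theta$. Take $y_j=l_jo$ in the symmetric space of this factor, suitably scaled.
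\end{proof}

The steps of $(y_j)$ are bounded. Projection to a geodesic of $Y$ shrinks the steps outside its $R$-neighborhood by a factor that tends to $0$ as $R\to\infty$.

\subsection*{Critical forms}
The function $\psi_\Ga$ is concave and upper semicontinuous. It is nonnegative on $\cL$, positive on its interior and $-\infty$ outside \cite{Ben97,Qui}. Call $\psi\in\fa^*$ \emph{critical} if $\psi\ge\psi_\Ga$, with equality at some nonzero vector. The form in Theorem \ref{main} is critical. Put
\[W(\ga)=e^{-\psi(\mu(\ga))},\qquad W_\lambda(\ga)=e^{-\psi(\lambda(\ga))}.\]
By the definition of $\psi_\Ga$, the form $\psi$ is critical exactly when $\sum W(\ga)e^{-\e|\ga|}$ converges for $\e>0$ and diverges for $\e<0$.

A subset of $\Ga$ is \emph{negligible} if the sum of $W(\ga)e^{\eta|\ga|}$ over it is finite for some $\eta>0$. For sets of conjugacy classes we use $W_\lambda$ and the least length in the class. We say that $\psi$ has a \emph{gap at $\alpha$} if $\{\ga:\alpha(\mu(\ga))\le c|\ga|\}$ is negligible for some $c>0$. By semicontinuity, this means that $\psi>\psi_\Ga$ on $\cL\cap\ker\alpha-\{0\}$. It always holds for $\alpha\in\theta$.

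Call $\psi$ \emph{admissible} if at most one root $\beta\notin\theta$ pairs positively with it, and this root is isolated. Then
\begin{equation}\label{split}
\psi=\psi'+s\beta,\qquad s\ge0,\qquad\langle\psi',\alpha\rangle\le0\ \text{ for all }\alpha\notin\theta,
\end{equation}
where $s=0$ if there is no such root. The function $e^{-\psi'\circ\mu}$ is submultiplicative along geodesics, up to a constant.

\section{Normal forms and packing}\label{s3}

Fix a critical $\psi$ and a loxodromic $f\in\Ga$ that is not a proper power. We conjugate $\Ga$ so that $f\in M\exp\fa^+$. The original Cartan projection becomes $\mu(h_0^{-1}\ga h_0)$ for some $h_0\in G$. This changes $W$ by a bounded factor, and we return to it when we count.

The subgroup $E=\langle f\rangle$ is quasiconvex and malnormal. Take a finite symmetric generating set containing $f$, and let $x\mapsto f^{\pi(x)}$ be an $E$-equivariant nearest point projection to $E$. There is an integer $C_0$ such that $\pi$ varies by at most $C_0$ along each edge and on each coset $xE\ne E$. Give $f^{\pm1}$ length $1$ and the other generators length $4C_0$. From now on $|\cdot|$ refers to these lengths.

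A word is \emph{normal} if it is lexicographically first among the shortest words with the same value. Subwords of normal words are normal. We identify $\Ga$ with the set of normal words, and view a word $w$ as a path parametrized by $[0,|w|]$. The subword on an interval $I$ between two vertices is $w_I$.

\begin{lemma}\label{axis}
There is $L_0$ with the following properties.
\begin{enumerate}
\item Geodesics between points of $E$ stay in $E$. If $\pi(x)+L_0\le k\le\pi(y)-L_0$, every geodesic from $x$ to $y$ passes through $f^k$.
\item If $uf^{L_0}$ and $f^{L_0}v$ are normal, so is $uf^{2L_0}v$.
\item For each $D$ there is $D'$ such that, if two geodesics have endpoints within $D$ of each other and one traverses a run $f^n$, then the other traverses this run except for at most $D'$ letters at each end.
\end{enumerate}
\end{lemma}

\begin{proof}
A path with no edge in $E$ and with $j$ long edges moves $\pi$ by at most $C_0(2j+1)$, while its length is at least $4C_0j$. So excursions from $E$ are never geodesic. By hyperbolicity, a geodesic from $x$ to $y$ fellow travels $E$ between $f^{\pi(x)}$ and $f^{\pi(y)}$. A subpath that follows $E$ for distance $t$ has length $t+O(1)$, but would have length at least $2t-O(1)$ if it avoided $E$. Thus the geodesic meets $E$ on both sides of $f^k$, which gives (1).

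If a geodesic from $x$ to $y$ runs along $E$ from $f^i$ to $f^k$, with $k-i$ large, then $\pi(x)\le i+O(1)$ and $\pi(y)\ge k-O(1)$. With (1), this gives (3). It also shows, after enlarging $L_0$, that every geodesic representing $uf^{2L_0}v$ passes through $uf^{L_0}$. This gives (2).
\end{proof}

The next lemma is a variant of the theorem of Abels, Margulis and Soifer \cite{AMS}.

\begin{lemma}\label{tilde}
There are a finite $F\subset\Ga$ and $C_1$ such that for each $\ga$ there is $\tilde\ga\in F\ga F$ which begins and ends with $f^{L_0}$ and satisfies
\begin{equation}\label{corner}
\|\tilde\ga\|\le C_1|\se^*(\tilde\ga\se)|\quad\text{in every }V_\alpha.
\end{equation}
\end{lemma}

\begin{proof}
Given nonzero endomorphisms $g_\alpha$ of the $V_\alpha$, irreducibility and Zariski density provide $t,t'\in\Ga$ with all $\se^*(tg_\alpha t'\se)\ne0$. By compactness, finitely many pairs $t,t'$ suffice to achieve \eqref{corner}. This inequality persists under multiplication by positive powers of $f$ on either side.

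Suppose that $g$ satisfies it and $\pi(g)=-k<0$. For $\alpha\in\theta$, additivity gives
\[\|g\|\asymp\|f^{-k}\|\|f^kg\|\ge\|f^{-k}\|\|f\|^k\|g\|/C_1,\]
so $k$ is bounded. Likewise $\pi(g^{-1})$ is bounded above. By Lemma \ref{axis}(1), $\tilde\ga=f^kt\ga t'f^k$ works for a fixed large $k$.
\end{proof}

Put $\hat\ga=f^{n_0}\tilde\ga f^{n_0}$, where $n_0$ is large. Concatenations of such words are normal. In $V_\alpha$ we have $f^n/\|f\|^n=\pm\se\otimes\se^*+o(1)$. So if $\|x\|\le C|\se^*x|$ and $n$ is large in terms of $C$, then $x'=\tilde\ga f^nx$ satisfies
\begin{equation}\label{cone}
\|x'\|\le4C_1|\se^*x'|,\qquad|\se^*x'|\ge\|\tilde\ga\|\|f\|^n|\se^*x|/2C_1.
\end{equation}
By induction, uniformly in large $n_0$,
\begin{equation}\label{add}
\mu(\hat\ga_1\cdots\hat\ga_k)=\sum\mu(\ga_i)+2kn_0\lambda(f)+O(k).
\end{equation}

\begin{lemma}[Packing]\label{pack}
Let $\cA\subset\Ga$. Suppose that for every $k$ the map $(\ga_i)\mapsto\hat\ga_1\cdots\hat\ga_k$ on $\cA^k$ is at most $D_1^k$-to-one. Then $W(f)^{2n_0}\sum_{\cA}W\le CD_1$, with $C$ independent of $\cA$ and $n_0$. In particular,
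\begin{equation}\label{shell}
\sum_{|w|=n}W(w)\le C\quad\text{for all }n.
\end{equation}
\end{lemma}

\begin{proof}
We may take $\cA$ finite. By \eqref{add} and criticality,
\[\Bigl(C^{-1}W(f)^{2n_0}\sum_\cA W\Bigr)^k\le D_1^k\sum_{|w|\le O(k)}W(w)\le D_1^ke^{o(k)}.\]
Let $k\to\infty$. If $\cA$ is a sphere, $|\hat\ga|$ takes boundedly many values, so $D_1$ is bounded.
\end{proof}

We will check the hypothesis as follows. Suppose that some rule marks vertices of a word, that all junctions of $\hat\ga_1\cdots\hat\ga_k$ are marked, and that each factor contains at most $D_2$ marked vertices. Locating the junctions one at a time shows that $D_1=D_2|F|^2$ works.

\begin{lemma}\label{ends}
Suppose that every prefix $g$ of $u$ satisfies $\alpha(\mu(g))\ge c|g|-H$. Then there is $H'=H'(c,H)$ such that every prefix $g$ of $\tilde u$ satisfies
\[\alpha(\mu(g))\ge c|g|-H',\qquad\|\se^*g\|\ge\|g\|/H'\quad\text{in }V_\alpha.\]
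The transposed statement holds for suffixes.
\end{lemma}

\begin{proof}
The first bound holds because $\tilde u$ fellow travels a translate of $u$. By \eqref{ang}, $U(g)$ is then within $O(e^{-c|g|})$ of $U(\tilde u)$. Now
\[\|\se^*g\|/\|g\|=|\cos\angle(\se,U(g))|+O(e^{-\alpha(\mu(g))}),\]
and the left side is at least $1/C_1$ for $g=\tilde u$. This handles long prefixes. There are only finitely many short words.
\end{proof}

\section{Cuts and bridges}\label{s4}

Fix $\theta\subset\Theta\subset\Pi$ such that $\psi$ lies in the span of the $\chi_\alpha$, $\alpha\in\Theta$. Put
\[a(g)=\min_{\alpha\in\Theta}\alpha(\mu(g)).\]
Let $0<c\le a(f)/2$, and let $L$ be large in terms of $c$.

A nonempty normal word is \emph{forward good} if it begins with $f^L$ or is a positive power of $f$, and $a(g)\ge c(|g|+1)$ for each of its nonempty prefixes $g$. \emph{Backward good} is defined in the same way with suffixes. A \emph{bridge} is a word that is both. A \emph{cut}, or $(L,c)$-cut, of $w$ is a vertex that splits it as $pq$, with $p$ backward good, $q$ forward good and $|p|,|q|\ge L$.

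\begin{lemma}\label{free}
The bridges form a free semigroup $\mathcal B$, with basis $\cI$ say. There are sets $\mathcal P$ and $\mathcal Q$ such that the words having a cut are exactly the words
\[p\,b_1\cdots b_k\,q\qquad(p\in\mathcal P,\ b_i\in\cI,\ q\in\mathcal Q,\ k\ge0).\]
The cuts of such a word are exactly its junctions, and $W$ is multiplicative at each of them up to a constant. No word in $\mathcal P\cup\cI\cup\mathcal Q$ has a cut.
\end{lemma}

\begin{proof}
Let $g$ be backward good and $h$ forward good. Then $gh$ is normal by Lemma \ref{axis}(2). Summing the second estimate in \eqref{ang} shows that $U(g^t)$ and $U(h)$ are within $O(e^{-cL})$ of $\R\se$, for each $\alpha\in\Theta$. So $\|gh\|\ge e^{-c/2}\|g\|\|h\|$, and \eqref{gap} gives
\[a(gh)\ge a(g)+a(h)-c.\]
Hence a bridge followed by a forward good word is forward good, and symmetrically. Conversely, the subword between two cuts is a bridge.

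Let $\cI$ consist of the bridges that are not products of two bridges. Let $\mathcal P$ consist of the backward good words of length at least $L$ that are not such a word followed by a bridge, and define $\mathcal Q$ symmetrically. Every junction of $pb_1\cdots b_kq$ is a cut. Any further cut, of the whole word or of one piece, would factor a piece in a forbidden way. All the assertions follow.
\end{proof}

For the rest of this section, \emph{assume that $\psi$ is admissible and has a gap at every $\alpha\in\Theta$}. Choose $0<c_1\le a(f)$ such that $\{u:a(u)\le3c_1|u|\}$ is negligible, and take $c=c_1/4$.

\begin{proposition}\label{nocut}
For $L$ large, the words without a cut form a negligible set.
\end{proposition}

\begin{proof}
\emph{Step 1: places to split.} We find in each word $w$, of length $n$, a set $J$ of vertices containing both ends, with two properties.
\begin{enumerate}
\item[(a)] Splitting $w$ at any $k$ vertices of $J$ into pieces $u_i$ gives $W(w)\le C^k\prod W(u_i)$.
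\item[(b)] If $I$ joins consecutive vertices of $J$, then $a(w_I)\le c_1|I|+C$.
\end{enumerate}
If $s=0$ in \eqref{split}, take all vertices. Otherwise let $y_j$ be as in Lemma \ref{Y}, and let $t_j$ be the parameter of the projection of $y_j$ to the segment $[y_0,y_n]$. Let $J_0$ be the set of $j$ with $y_j$ within $R$ of this segment. Let $J$ consist of the $j\in J_0$ with $t_j\ge t_i$ for all earlier $i\in J_0$.

The points $y_j$, $j\in J$, follow the segment in order. So $\beta\circ\mu$ is additive at them up to $O(R)$, which gives (a). Let $j<j'$ be consecutive in $J$, and let $i$ be the last element of $J_0$ before $j'$. Then $t_i\le t_j$, and the path stays outside the $R$-neighborhood between $i$ and $j'$. For $R$ large this gives $t_{j'}-t_j\le c_1(j'-j)+O(1)$. Since $a\le\beta\circ\mu$, we get (b).

\emph{Step 2: regular vertices.} Call a vertex \emph{$H$-regular} if $a(w_I)\ge c_1|I|-H$ for every interval $I$ containing it. We claim that, for some $H$ and $\tau>0$, all words outside a negligible set have at least $\tau n$ vertices in $J$ that are $H$-regular.

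Call $I$ \emph{singular} if its ends are in $J$, $|I|\ge H_0$ and $a(w_I)\le3c_1|I|$. Here $H_0$ is large. By (b), any interval of length at least $H_0$ between consecutive vertices of $J$ is singular. Choose $0<\kappa\le1$ such that multiplication by a word of length $t$ changes $a$ by at most $c_1t/\kappa$.

Suppose that $a(w_I)<c_1|I|$ and $|I|\ge H_0/\kappa$. Extend $I$ at both ends to the nearest vertices of $J$. If both extensions have length at most $\kappa|I|$, the result is singular. If not, an end of $I$ lies in a singular interval of length at least $\kappa|I|$. In either case $I$ is contained in the union $S$ of the $(3/\kappa)$-fold concentric dilates of the singular intervals.

A point outside $S$ is therefore within $H_0$ of an $H$-regular vertex of $J$, for some $H=H(H_0)$. This proves the claim for words in which $S$ covers at most half of $[0,n]$. In the other words, Vitali's lemma gives disjoint singular intervals of total length at least $\kappa n/18$. There are $k\le n/H_0$ of them. Split at their ends, and use (a), the choice of $c_1$ and \eqref{shell}. These words have total weight at most
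\[\sum_{k\le n/H_0}\binom{n+1}{2k}C^{2k+1}e^{-\eta\kappa n/18},\]
with $C$ and $\eta>0$ independent of $H_0$. For $H_0$ large this decays exponentially.

\emph{Step 3: the pieces have finite total weight.} Let $w$ have no cut, and let $u$ be the subword between two $H$-regular vertices. Both ends of $u$ are $H$-regular in $u$. Also $u$ has no cut at distance more than some $H_1=H_1(H)$ from its ends. Indeed, an interval that starts at such a cut and leaves $u$ is long and contains an $H$-regular vertex, so the cut would be a cut of $w$. Let $\cA$ be the set of all words $u$ with these two properties. We show that $\sum_\cA W<\infty$.

Let $D$ be a fellow traveling constant for $\tilde u$ and the corresponding translate of $u$. It depends only on $F$ and the Cayley graph. Take $D'$ from Lemma \ref{axis}(3). In $\hat u_1\cdots\hat u_k$, with $u_i\in\cA$, mark the $(L+D',2c)$-cuts. By Lemma \ref{ends}, \eqref{gap} and \eqref{corner}, every prefix $g$ of $\hat u_i$ longer than $n_0$ satisfies
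\[a(g)\ge n_0a(f)+c_1(|g|-n_0)-O_H(1),\]
and similarly for suffixes. For $n_0$ large, $\hat u_i$ is thus a bridge for the parameters $(L+D',2c)$. So all junctions are marked.

A marked vertex deep inside $\tilde u_i$ is a vertex of $u_i$ with $f^L$ on both sides, by Lemma \ref{axis}(3). An interval $I$ of $u_i$ ending there, with $|I|\ge L$, satisfies $a\ge2c|I|-O(D)\ge c(|I|+1)$ for $L$ large. So this vertex is a cut of $u_i$. Hence each factor has boundedly many marked vertices, and Lemma \ref{pack} applies.

\emph{Step 4.} Let $w$ have no cut and have $\tau n$ regular vertices in $J$. Split it at every $\ell$-th one. The inner pieces lie in $\cA$ and have length at least $\ell$. By (a) and \eqref{shell}, these words have total weight at most
\[Cn^2\sum_{k\ge\tau n/\ell-3}\Bigl(C\sum_{u\in\cA,\,|u|\ge\ell}W(u)\Bigr)^k.\]
By Step 3 the bracket is less than $1/2$ for $\ell$ large.
\end{proof}

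\subsection*{Conjugacy classes}
Let $w$ be a shortest word in its conjugacy class, of large length $n$. Write $w_j$ for its cyclic rotation at the vertex $j$. The periodic path $w^\infty$ is a local geodesic, hence a uniform quasi-geodesic. So $\chi_\alpha(\mu(w_j))=\chi_\alpha(\lambda(w))+O(1)$ for $\alpha\in\theta$. As spectral radii are bounded by norms, $\psi'(\mu(w_j))\le\psi'(\lambda(w))+O(1)$. The next lemma uses no gap.

\begin{lemma}\label{rot}
Let $\beta$ be isolated.
\begin{enumerate}
\item Some $j$ satisfies $\beta(\mu(w_j))\le\beta(\lambda(w))+O(\log n)$.
\item If $\beta(\lambda(w))\ge\e n$, then $\beta(\mu(w_j))=\beta(\lambda(w))+O_\e(1)$ for at least $\tau n$ vertices $j$, where $\tau=\tau(\e)>0$.
\end{enumerate}
In particular, for any admissible critical $\psi$, the total $W_\lambda$-weight of the classes of length $n$ is $O(n^C)$.
\end{lemma}

\begin{proof}
Let $g$ be the isometry of $Y$ that translates $(y_j)$. It moves the midpoint of $[y_0,gy_0]$ by at most its translation length plus $O(1)$. This midpoint lies within $O(\log n)$ of some $y_j$ \cite[III.H.1.6]{BH}, which gives (1). For (2), project one period to the axis of $g$. For $R$ large, the steps outside its $R$-neighborhood advance by at most $\e n/2$. So a definite proportion of the $y_j$ lie inside. The last assertion follows from (1) and \eqref{shell}.
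\end{proof}

\begin{proposition}\label{classes}
For $L$ large, the conjugacy classes containing no bridge form a negligible set. Two bridges are conjugate in $\Ga$ only if they are cyclic rotations of each other as words in $\cI$.
\end{proposition}

\begin{proof}
Suppose that some shortest word in a class contains $f^{2L}$. Rotate it to the middle of this run and pass to the normal form $w$. By Lemma \ref{axis}, $w$ begins and ends with $f^{L_0}$, so all its powers and rotations are normal. Represent such a class by this $w$, and any other class by any shortest word.

If $s>0$, the classes with $\beta(\lambda(w))<c_1n$ are negligible, by Lemma \ref{rot}(1) and the gap at $\beta$. In the remaining classes, and in all classes if $s=0$, there are two rotations $uv$ and $vu$ with
\[|u|,|v|\ge\tau n/3,\qquad W_\lambda(w)\le C\min(W(uv),W(vu)).\]
By Proposition \ref{nocut}, Lemma \ref{free} and \eqref{shell}, the words of length $n$ with no cut in some interval of length $\tau n/10$ are negligible. So we may assume that the normal forms of $uv$ and $vu$ have cuts in all such intervals. They then contain $f^{2L}$, so $uv$ and $vu$ are themselves normal.

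Take a cut $i$ of $vu$ in the middle third of $u$, and cuts $i_1<i<i_2$ of $uv$ in the outer thirds of $u$. The subwords on $[i_1,i]$ and $[i,i_2]$ are both forward and backward good. So $i$ is also a cut of $uv$. In the same way we find a common cut in $v$. The two arcs between these common cuts are bridges, and their product lies in the class.

If two bridges are conjugate, suitable translates of their periodic paths fellow travel. By Lemma \ref{axis}(3), each passes through the junctions of the other. Both are normal, so they coincide and have the same cuts.
\end{proof}

\section{Equidistribution of bridges}\label{s5}

In this section we assume only that $\psi$ is critical and that the words without a cut are negligible.

\subsection*{Transfer operators}
Let $e^+=(\R\se)_{\alpha\in\Theta}$, and let $X$ be the closure of $\mathcal Be^+$ in $\prod_{\alpha\in\Theta}\mathbb P(V_\alpha)$. It lies in a small neighborhood of $e^+$. Represent $x\in X$ by vectors $\bar x$ with $\se^*\bar x=1$, and define a cocycle $\sigma$ by
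\[\chi_\alpha(\sigma(b,x))=\log|\se^*(b\bar x)|\qquad(\alpha\in\Theta).\]
The proof of Lemma \ref{free} gives $|\se^*(b\bar x)|\asymp\|b\|$. Hence, uniformly in $b\in\mathcal B$, the function $\sigma(b,\cdot)$ is Lipschitz and $b$ contracts $X$ by a factor $O(e^{-c|b|})$.

Since $\cI$ is negligible, the operators
\[\sL_\zeta g(x)=\sum_{b\in\cI}e^{-\zeta(\sigma(b,x))}g(bx)\]
on Lipschitz functions depend analytically on $\zeta$, for $\operatorname{Re}\zeta$ near $\psi$. We use the standard theory of such operators \cite{MU,BQ}. For real $\zeta$ there is a simple leading eigenvalue $e^{P(\zeta)}$ with a spectral gap, and $P$ is analytic and convex. Let $\sh>0$ and $\nu$ be the eigenfunction and eigenmeasure of $\sL_\psi$, with $\nu(\sh)=1$.

By Lemma \ref{free}, for real $\zeta$ near $\psi$, the series $\sum_\Ga e^{-\zeta\circ\mu}$ converges exactly when $P(\zeta)<0$. For $\alpha\in\theta$, the function $\chi_\alpha\circ\mu$ is comparable to word length, and $P$ has negative derivative in the direction $\chi_\alpha$. Therefore
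\begin{equation}\label{crit}
\zeta\text{ is critical}\iff P(\zeta)=0.
\end{equation}
In particular $P(\psi)=0$.

If $\ga\in\Ga\cap\check NMAN$, then all $\se^*(\ga\se)$ are nonzero. The proof of Lemma \ref{tilde} and \eqref{gap} show that
\begin{equation}\label{dense}
f^n\ga f^n\in\mathcal B\quad\text{for all large }n.
\end{equation}
The Zariski closure of $\mathcal B$ is a group containing $f$, so it equals $G$.

For the rest of the section let $\Theta=\Pi$. Then $X$ lies in the limit set of $\Ga$ in $G/MAN$. Write $x=\check n_xe^+$ with $\check n_x\in\check N$, and define the Bruhat cocycle $\cZ(b,x)=m(b,x)e^{\sigma(b,x)}\in MA$ by
\[b\check n_x\in\check N\cZ(b,x)N.\]
The $N$-component of a bridge is small, so $m(b,\cdot)$ is also uniformly Lipschitz. At the attracting point $b^+$, the cocycle gives the Jordan projection and the holonomy of $b$. We use the following theorem of Guivarc'h and Raugi \cite[Theorem 1.9]{GR}, in the form given in \cite[\S3]{LO}: \emph{on the limit set, $\cZ$ takes values in $M_\Ga A$, and the elements $\cZ(\ga,e^+)$, $\ga\in\Ga\cap\check NMAN$, generate a dense subgroup of $M_\Ga A$.}

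For an irreducible unitary representation $\varpi$ of $M_\Ga$, define $\sL_{\zeta,\varpi}$ by inserting $\varpi(m(b,x))^{-1}$ in the sum. For $y\in\fa^*$, the operator $\sL_{\psi+iy,\varpi}$ has spectral radius at most $1$ and essential spectral radius less than $1$.

\begin{lemma}\label{aper}
If $(y,\varpi)$ is nontrivial, then $1$ is not an eigenvalue of $\sL_{\psi+iy,\varpi}$. The Hessian of $P$ at $\psi$ is positive definite.
\end{lemma}

\begin{proof}
Let $\sh u$ be a fixed vector. By the maximum principle and strict convexity of the norm, $\|u\|$ is constant and
\[u(bx)=e^{iy(\sigma(b,x))}\varpi(m(b,x))u(x).\]
Since $\cZ(f,x)=f$ for all $x$, and $f$ fixes $e^+$, we get $\|u(f^nx)-u(e^+)\|=\|u(x)-u(e^+)\|$. Letting $n\to\infty$ shows that $u$ is constant. Its value is fixed by $f$ and by every $\cZ(b,e^+)$. By \eqref{dense} and the theorem just quoted, it is fixed by $M_\Ga A$. So $(y,\varpi)$ is trivial.

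If the Hessian vanished on $y\ne0$, then $y\circ\sigma$ would be cohomologous to a constant on $\cI\times X$. Then $\sL_{\psi+ity}$ would have eigenvalue $1$ for some $t\ne0$.
\end{proof}

Now let $\psi=\phi\circ\bp$, and let $\mathsf v\ne0$ satisfy $\psi(\mathsf v)=\psi_\Ga(\mathsf v)$. By \eqref{crit}, $\psi$ minimizes $\zeta\mapsto\zeta(\mathsf v)$ among nearby forms with $P(\zeta)\le0$. So $\mathsf v$ is a positive multiple of $-\nabla P(\psi)$. In particular, $\psi$ touches $\psi_\Ga$ along a single ray. Put $\br=\bp(\mathsf v)$, and write $\bp(-\nabla P(\psi))=t_0\br$ with $t_0>0$.

The same applies to each nearby $\phi'$ with $P(\phi'\circ\bp)=0$. By Lemma \ref{aper} and the inverse function theorem, the corresponding rays fill a neighborhood of $\br$ and depend analytically on $\phi'$. On each of them $\delta=\phi'$. Thus $\br$ is interior to $\bp(\cL)$, and $\delta$ is analytic near $\br$.

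The next lemma is a renewal theorem of the kind proved in \cite{Bab}.

\begin{lemma}\label{renew}
There is $\kappa_0>0$ such that, for $x\in X$ and $\Phi\in C_c(X\times\R^d\times M_\Ga)$, the sums
\[S(z)=\sum_{b\in\mathcal B}e^{-\psi(\sigma(b,x))}\,\Phi\bigl(bx,\ \bp(\sigma(b,x))-z,\ m(b,x)\bigr)\]
satisfy $S(z)=O((1+|z|)^{-(d-1)/2})$, uniformly in $x$, and
\[T^{(d-1)/2}S(T\br)\to\kappa_0\,\sh(x)\int\Phi\,d\nu\,dz\,dm.\]
\end{lemma}

\begin{proof}
By the usual approximation, it suffices to treat $\Phi=g(x)\Phi_1(z)\varpi(m)^{-1}$, with $g$ Lipschitz and $\hat\Phi_1\in C_c^\infty$. A nonnegative function of this type also yields the uniform bound. Fourier inversion gives
\[S(z)=\int\hat\Phi_1(y)e^{iy\cdot z}\sum_{k\ge1}\sL^k_{\psi+iy\cdot\bp,\varpi}g(x)\,dy,\]
with the sum taken in Abel's sense. Away from the trivial pair $(y,\varpi)$, the sum is smooth in $y$ by Lemma \ref{aper}, and its contribution decays faster than any power of $|z|$. Near the trivial pair, the same is true of the non-leading part of the spectrum. What remains is
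\[\sum_k\int e^{iy\cdot z+kP(\psi+iy\cdot\bp)}\Psi(y)\,dy,\]
where $\Psi$ is smooth and supported near $0$, and $\Psi(0)=\hat\Phi_1(0)\sh(x)\nu(g)$.

Put $z_k=(z-kt_0\br)/\sqrt k$. Rescale $y$ by $\sqrt k$ and integrate by parts. The $k$-th term is $O(k^{-d/2}(1+|z_k|)^{-j})$ for every $j$. It also equals $k^{-d/2}(\Psi(0)\mathcal G(z_k)+o(1))$, for a fixed nondegenerate Gaussian $\mathcal G$. Summing over $k$ gives the bound. For $z=T\br$ it gives a Riemann sum for the integral of $\mathcal G$ along $\R\br$, and hence the limit.
\end{proof}

\begin{theorem}\label{count}
Suppose also that the classes containing no bridge are negligible. Then the correlation asymptotics hold at all vectors near $\br$.
\end{theorem}

\begin{proof}
Negligibility is an open condition on $\psi$, so it suffices to treat $\br$. Since $\bp$ is proper on $\cL$, everything being counted has length comparable to $T$. Negligible sets therefore contribute $O(e^{(\delta(\br)-\eta)T})$.

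\emph{Jordan projections.} By Proposition \ref{classes}, whose second assertion uses no gap, we may count words $b\in\cI^k$ with weight $1/k$. The error comes from proper powers. It is $O(T^Ce^{\delta(\br)T/2})$ by \eqref{shell}.

Choose a linear form $y$ equal to $1$ on $\bp^{-1}(\br)$. For small $t$ of either sign, the relevant words in $\cI^k$ have total weight $O(e^{tT+kP(\psi+ty)})$, and $P(\psi+ty)=-tt_0+O(t^2)$. So the terms with $|k-T/t_0|>\e T$ are exponentially small, and we may replace $1/k$ by $t_0/T$.

Write $b=b'b''$ with $b'\in\cI^\ell$, and put $x=b'e^+$. Then $b^+$ is within $O(e^{-c\ell})$ of $x$. So $\cZ(b,b^+)$ is within $O(e^{-c\ell})$ of $\cZ(b',b''x)\cZ(b'',x)$. Apply Lemma \ref{renew} to the sum over $b''$. We may pass to the limit inside the sum over $b'$: the uniform bound applies when $|b'|\le\e T$, and the other terms are exponentially small. By invariance of Haar measure, the resulting factor is
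\[\kappa_0\sum_{b'\in\cI^\ell}\sh(b'e^+)\int e^{-\psi(\sigma(b',x'))}d\nu(x')
=\kappa_0\,\nu(\sL_\psi^\ell\sh)+O(e^{-c\ell}).\]
Here $\nu(\sL_\psi^\ell\sh)=1$. Let $\ell\to\infty$, and approximate $e^{\phi(z)}1_B(z)1_\Omega(m)$ by continuous functions. This gives the first formula in \eqref{asym}, with holonomies, and $\mathsf c=\kappa_0t_0\int_Be^\phi$.

\emph{Cartan projections.} Outside a negligible set, $w=pbq'$ uniquely, with $p\in\mathcal P$, $b\in\mathcal B$ and $q'=b'q\in\cI^\ell\mathcal Q$. Put $x=b'e^+$. In each $V_\alpha$, the normalized matrix $q'h_0$ is within $O(e^{-c\ell})$ of a rank one matrix with image $x$. Also $\|pb\bar x\|\asymp\|pb\|$. Hence
\[\log\|h_0^{-1}wh_0\|=\log\|h_0^{-1}p\,\overline{bx}\|+\chi_\alpha(\sigma(b,x))+\log\frac{\|q'h_0\|}{\|\bar x\|}+O(e^{-c\ell}).\]
The first term is a continuous function of $bx$. Apply Lemma \ref{renew} to the sum over $b$, and sum over $p$ and $q'$ as before. We find that the upper and lower limits of $T^{(d-1)/2}e^{-\delta(\br)T}\Nm(T)$ are both $(\kappa_\ell+o_\ell(1))\int_Be^\phi$, where
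\[\kappa_\ell\asymp\sum_pW(p)\sum_{q'}W(q')\asymp1\]
does not depend on $B$. Letting $\ell\to\infty$ shows that the limit exists and is positive.
\end{proof}

\section{Gaps at the walls}\label{s6}

We now show that most of the gaps assumed in Section \ref{s4} are automatic.

\begin{lemma}\label{neg}
Let $\psi$ be critical and satisfy (i). Then it has a gap at each $\alpha\notin\theta$ with $\langle\psi,\alpha\rangle<0$.
\end{lemma}

\begin{proof}
Let $-2t<0$ be the coefficient of $\chi_\alpha$ in $\psi$, and put $W'=We^{-t\alpha\circ\mu}$. This replaces the factor $\|g\|^{2t}$ of $W$ by $\|\wedge^2g\|^t$. So both $W$ and $W'$ are submultiplicative along geodesics, up to a constant.

Put $n_1=2n_0-2D'$, and let $\cA$ be the set of words not containing $f^{n_1}$. For $u\in\cA$, the word $\tilde u$ does not contain $f^{2n_0}$. Mark the vertices with $f^{n_0}$ on both sides. Each $\hat u_i$ has $O(n_0)$ of them, so Lemma \ref{pack} gives
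\[W(f)^{n_1}\sum_\cA W\le Cn_1.\]
The set $\cA$ is closed under subwords. Splitting into pieces of length about $\ell$, as in Step 4 above, shows that it is negligible. So $Z(z)=\sum_\cA W(u)z^{|u|}$ is continuous near $z=1$.

Every word has the form $u_0f^{n_1}u_1\cdots f^{n_1}u_k$ with $u_i\in\cA$. Therefore
\[\sum_wW'(w)z^{|w|}\le CZ(z)\sum_k\bigl(CZ(z)W'(f^{n_1})z^{n_1}\bigr)^k.\]
At $z=1$ the bracket is at most $Cn_1e^{-tn_1\alpha(\mu(f))}$, which is less than $1$ for $n_0$ large. So the series converges for some $z>1$. This gives the gap.
\end{proof}

\begin{lemma}\label{zero}
Let $\psi$ be critical and admissible, with a gap at every root in
$\Theta=\theta\cup\{\alpha:\langle\psi,\alpha\rangle\ne0\}$.
Then it has a gap at every simple root.
\end{lemma}

\begin{proof}
Apply Proposition \ref{nocut} with this $\Theta$. Consider the stationary chain $(b_n)$ on $\cI$ with transition probabilities $e^{-\psi(\sigma(b,x))}\sh(bx)/\sh(x)$, where $x\in X$ is determined by the past. The probability that $b_k\cdots b_1$ equals a given $b\in\cI^k$ is comparable to $W(b)$. The logarithms of the transition probabilities vary by $O(e^{-cj})$ among pasts that share their last $j\ge0$ letters.

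By the regenerative construction of \cite[\S4]{CFF}, such a chain splits into independent, identically distributed blocks. The number of letters in a block has an exponential tail, and each single letter is a block with positive probability. For small $\e$ we have $\mathbb E\,e^{\e|b_k\cdots b_1|}\le e^{C\e k}$. So by Cauchy--Schwarz, the length of a block has an exponential moment. The support of the block law generates $\mathcal B$, which is Zariski dense.

For such a random walk on $G$, the Lyapunov vector lies in the interior of $\fa^+$, and the Cartan projection satisfies exponential large deviation bounds \cite[Theorems 10.9 and 13.17]{BQ}. Outside an event of exponentially small probability, $b=b_k\cdots b_1$ has length $O(k)$, contains at least $k/C$ full blocks, and has incomplete end blocks of length at most $\e k$. Hence for some $c'>0$, the probability that $\alpha(\mu(b))\le c'|b|$ for some $\alpha\in\Pi$ is exponentially small in $k$. By Cauchy--Schwarz again, these bridges form a negligible set. The words $pbq$ with $|p|+|q|\ge\e|pbq|$ are also negligible. The lemma follows.
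\end{proof}

\begin{proposition}\label{rate}
For every interior $\br$ we have $\log\Nm(T)\sim\delta(\br)T$ and $\liminf\frac1T\log\Nl(T)\ge\delta(\br)$. If $\psi$ is admissible, then $\log\Nl(T)\sim\delta(\br)T$.
\end{proposition}

\begin{proof}
The upper bounds follow from \eqref{shell} and Lemma \ref{rot}. For the lower bounds, fix a small $\e>0$. By the definition of $\psi_\Ga$, there are arbitrarily large $R$ for which $e^{(\delta(\br)-\e)R}$ elements of a common length satisfy $|\bp(\mu(\ga))-R\br|\le\e R$. Form the products in \eqref{add}, and apply Lemma \ref{tilde}. This gives $e^{(\delta(\br)-O(\sqrt\e))T}$ elements $g$ satisfying \eqref{corner} and
\[\bp(\mu(g))=(1-\sqrt\e)T\br+O(\e T).\]

Let $\e_0$ be much smaller than the sides of $B$. By \cite{Ben97,Ben00}, there are loxodromic $\ga_1,\dots,\ga_k$ such that the vectors $\bp(\lambda(\ga_i))$ generate an $\e_0$-dense group and span a convex cone with $\br$ in its interior. Choose $t_i\in\Ga$ in general position, and put
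\[\ga=f^{n_0}gf^{n_0}t_0\ga_1^{n_1}t_1\cdots\ga_k^{n_k}t_kf^{n_0}.\]
For large $n_i$, each power is close to a multiple of a rank one projection in each $V_\alpha$. So each of $\lambda(\ga)$ and $\mu(h_0^{-1}\ga h_0)$ is within $\e_0$ of $\sum_{i\ge1}n_i\lambda(\ga_i)$ plus a vector $\mu(g)+O(1)$ that is independent of $n_1,\dots,n_k$. The missing displacement $\sqrt\e\,T\br+O(\e T)$ lies deep inside the cone. We can therefore choose $n_1,\dots,n_k$ to bring either projection into $\bp^{-1}(T\br+B)$.

Each $\ga$ arises $O(T^k)$ times. Its normal word begins and ends with $f^{L_0}$, so it has a geodesic axis through the identity. Each conjugacy class contains $O(T)$ such elements. Let $\e\to0$.
\end{proof}

\subsection*{Proof of Theorem \ref{main}}
The first assertion is in Proposition \ref{rate}. In case (i), Lemmas \ref{neg} and \ref{zero} give a gap at every simple root. In case (ii), the hypothesis and Lemma \ref{zero} do so. Propositions \ref{nocut} and \ref{classes} then apply with $\Theta=\Pi$, and Section \ref{s5} gives the conclusion.\qed

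\section{Correlations with one arbitrary representation}\label{s7}

In Theorems \ref{pair} and \ref{one}, take $\theta=\bigcup_{i<d}\theta_i$, and let $\beta$ be the root of $G_d$. It is isolated, and every form $\phi\circ\bp$ is orthogonal to the other roots outside $\theta$. So all these forms are admissible. By Proposition \ref{rate}, the only possible exponent in \eqref{asym} is $\delta(\br)$.

We can pass from elements to classes as follows. Suppose that $\bp(\lambda(w))$ lies in a small cone around an interior $\br$. By Lemma \ref{rot}(2), there are $\tau|w|$ rotations with
\begin{equation}\label{many}
\bp(\mu(w_j))=\bp(\lambda(w))+O(1).
\end{equation}
If $w$ is primitive, these are distinct elements of $\Ga$. Otherwise a proper subword of a rotation would commute with that rotation, and would be a power of it, which is too long. By the last assertion of Lemma \ref{rot}, the classes in this cone that are not primitive are negligible.

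\subsection*{Proof of Theorem \ref{one}}
Suppose that the form $\psi$ at $\br$ has no gap at $\beta$. Then it touches $\psi_\Ga$ at some nonzero $\mathsf v\in\cL\cap\ker\beta$. By concavity, $\delta=\phi$ on the segment from $\br$ to $\bp(\mathsf v)$, so $\br$ is flat. Thus Theorem \ref{main} gives (1).

For (2), let $\mathsf N^*(T,\br)$ be either $\Nm(T)$ or $T\Nl(T)$, for the box $[0,k]^d$. Let $Z_k$ be the set of interior $\br$ with
\[\mathsf N^*(T,\br)\ge k^{-1}e^{\delta(\br)T}T^{-(d-1)/2}\quad\text{for all integers }T\ge k.\]
It suffices to show that almost no point of $Z_k$ is flat. By the theorems of Lebesgue and Alexandrov, we may assume that $\br$ is a density point of $Z_k$ and that
\[\delta(\br+u)=\phi(\br+u)-\mathsf q(u)+o(|u|^2)\]
for a quadratic form $\mathsf q\ge0$. For fixed $R\ge1$ and large $T_0$, consider
\[\sum_{T_0\le T\le2T_0}\ \int_{|u|\le R/\sqrt{T_0}}e^{-T\phi(\br+u)}\,\mathsf N^*(T,\br+u)\,du.\]
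Each element or class is counted for $O(R\sqrt{T_0})$ values of $T$, each time on a set of $u$ of measure $O(T_0^{-d})$. By \eqref{shell} and \eqref{many}, the elements involved have total weight $O(T_0)$, and the classes have total weight $O(1)$. So the expression is $O(RT_0^{3/2-d})$.

By the choice of $\br$, it is also at least a constant times $T_0^{3/2-d}\int_{|u|\le R}e^{-2\mathsf q}$. Hence $\int_{|u|\le R}e^{-2\mathsf q}=O(R)$, and $\ker\mathsf q$ has dimension at most one. At a flat point, $\ker\mathsf q$ would contain both $\br$ and the direction of the segment.\qed

\subsection*{Proof of Theorem \ref{pair}}
For $r_0<r<r_+$ the vector $(1,r)$ is not flat, which gives (1). The critical multiple of $\mu_1$ satisfies (i). By Sections \ref{s5} and \ref{s6}, it touches $\psi_\Ga$ along a single interior ray, near which $\delta$ is analytic. This is the ray of $(1,\bar r)$, and it follows that $r_0<\bar r<r_+$.

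To prove (2), let $0<r<r_0$, and let $\psi$ be the form that agrees with $\psi_\Ga$ on the affine part. Put $\Delta=\mu_2-r\mu_1$. As $\psi$ touches $\psi_\Ga$ at $(1,r_0)$, there is $c>0$ such that the words of length $n$ with $\Delta(w)\ge3cn$ have total weight $e^{-o(n)}$, along some sequence of $n$.

Take such a word, and let $y_j$ and $t_j$ be as in Step 1 of Proposition \ref{nocut}. Put
\[\xi_j=t_j-r\max_{i\le j}\mu_1(w_{[0,i]})-cj.\]
The function $j\mapsto\min_{i\ge j}\xi_i$ increases by at least $2cn-O(1)$ in total. It can increase only at a vertex $j$ with $\xi_j\le\xi_i$ for all $i\ge j$, and then by at most the next increment of $t$. For $R$ large, the vertices with $y_j$ farther than $R$ from $[y_0,y_n]$ account for at most $cn$ of the increase. So at least $\tau n$ such vertices are within $R$ of the segment.

These vertices follow the segment in order, so $W$ is multiplicative at them up to a constant. Any subword starting at one of them lies in
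\[\mathcal D=\{u:\Delta(g)\ge c|g|-H\text{ for all prefixes }g\text{ of }u\},\]
for a suitable $H$. Put $Z(\e)=\sum_{\mathcal D}W(u)e^{-\e|u|}$. Split each word at $k=\lfloor\e n\rfloor$ of these vertices in all possible ways, and bound the first piece by \eqref{shell}. This gives
\[\binom{\lfloor\tau n\rfloor}{k}e^{-\e n-o(n)}\le\frac C\e\,(CZ(\e))^k.\]
Taking $k$-th roots, we obtain $Z(\e)\ge1/(C\e)$ for all small $\e$.

Let $\mathcal E=\{\ga:|\Delta(\ga)|\le C_2\}$, where $C_2$ is arbitrary. Take $\ga\in\mathcal E$, $u\in\mathcal D$ and $n_0$ large. By Lemma \ref{ends} and \eqref{cone}, each prefix $g$ of $\hat u$ satisfies $\mu_2(\hat\ga g)\ge\mu_2(\ga)+\mu_2(g)-O(1)$. Hence $\Delta(\hat\ga g)\ge c|g|-O(1)$, whereas $\Delta(\hat\ga)=O(1)$. The junction in $\hat\ga\hat u$ is thus within bounded distance of the last vertex where $\Delta$ of the prefix is below a fixed constant. So $(\ga,u)\mapsto\hat\ga\hat u$ has bounded fibers. By \eqref{add} and \eqref{shell},
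\[Z(\e)\sum_{\mathcal E}W(\ga)e^{-\e|\ga|}\le C\sum_wW(w)e^{-\e|w|}\le C/\e.\]
Letting $\e\to0$ gives $\sum_{\mathcal E}W<\infty$. This bounds the integral of $\Nm(T)e^{-\delta(r)T}$. By \eqref{many}, it also bounds that of $T\Nl(T)e^{-\delta(r)T}$. With Proposition \ref{rate}, this proves (2).

The example for (3) uses the mechanism behind the phase transitions of maps with a neutral fixed point \cite{PS}. Let $\Ga_0<\mathrm{PSL}_2\mathbb C$ be a quasi-Fuchsian closed surface group that is not Fuchsian. Its critical exponent exceeds $1$ \cite{Bow}. Let $\Sigma=\Ga_0*\langle p\rangle$, and let both $\rho_i$ be the identity on $\Ga_0$. Choose a closed disc in the domain of discontinuity of $\Ga_0$ that is disjoint from its translates. Take $\rho_1(p)$ loxodromic and $\rho_2(p)$ parabolic, such that their nonzero powers map the complement of the disc into a fixed compact subset of its interior.

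By ping-pong, $\rho_1$ is convex cocompact and $\rho_2$ is geometrically finite, with critical exponent $\delta_2>1$. They do not differ by an automorphism of $\mathrm{PSL}_2\mathbb C$, so the pair is Zariski dense. We have $\#\{\mu_2\le R\}\asymp e^{\delta_2R}$ by \cite{LP}.

Spell the $\Ga_0$-syllables of $\ga$ geodesically. Write $\ga=up^nu'$, where either $p^n$ is a whole syllable, or $n=0$ and the junction is not inside a $p$-syllable. Ping-pong gives
\[\mu_2(\ga)=\mu_2(u)+2\log(1+|n|)+\mu_2(u')+O(1).\]
Counting the triples $(u,n,u')$, we get
\[\sum_{\mu_2(\ga)\le R}|\ga|\le CRe^{\delta_2R}\sum_{n\in\mathbb Z}(1+|n|)^{1-2\delta_2}=O(Re^{\delta_2R}).\]
So half of the elements with $\mu_2\le R$ have $\mu_1=O(R)$. It follows that $\delta(r_1)\ge\delta_2r_1$ for some $r_1>0$. On the other hand $\delta(r)\le\delta_2r$ for all $r$, and the element $p$ shows that $r_-=0$. By concavity $\delta(r)=\delta_2r$ on $[0,r_1]$, and so $r_0\ge r_1>r_-$.\qed

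\end{document}
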